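\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\let\hat\widehat

\title{An elementary proof of the consistency of spectral clustering\\
in stochastic block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the error bound of Lei and Rinaldo
for spectral clustering in stochastic block models with expected degrees as
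low as $\log n$. The theorem is obtained in full, with an explicit constant,
as is its degree corrected version. The main difficulty is to show that the
adjacency matrix is within $O(\sqrt d)$ of its mean in spectral norm, where
$d$ bounds the expected degrees. We do this by the trace method, and count
the relevant closed walks by exhibiting a random process that follows each
of them with large probability. The argument takes about a page, and the
only tail bound it uses is Markov's inequality.
\end{abstract}

\section{Introduction}

The stochastic block model (SBM) of \citet{HLL} describes a network whose
nodes belong to $K$ hidden communities. Edges appear independently, with
probabilities determined by the communities of their endpoints. A standard
way to estimate the communities is spectral clustering, which embeds the
nodes in $\R^K$ using eigenvectors of the graph and runs $k$-means on the
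embedded points.

Early guarantees for this method, such as those of \citet{RCY} and
\citet{Jin}, concern fairly dense graphs. \citet{LR} proved an error bound
that holds for expected degrees of order $\log n$, for any number and sizes
of communities, and for any approximate $k$-means solution. The hard part of
their proof is the estimate
\begin{equation}\label{eq:intro}
\|A-\E A\|=O(\sqrt d)\quad\text{with high probability, when } d\ge c_0\log n,
\end{equation}
where $A$ is the adjacency matrix and $d/n$ bounds the edge probabilities.

Several proofs of \eqref{eq:intro} are known; see the survey of
\citet{LLV18}. Lei and Rinaldo adapt the light and heavy pairs argument of
\citet{FKS} and \citet{FO}. Other proofs rest on the theorem of
\citet{Seginer} \citep[see][]{HWX}, on Grothendieck--Pietsch factorization
\citep{LLV17}, or on the nonbacktracking matrix \citep{BBK}. The simplest we
know is the comparison method of \citet{BvH}, developed further by
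\citet{LvHY}. It dominates the trace moments by those of a small dense random
matrix, whose norm must then be estimated by other means. The classical
approach of counting closed walks directly \citep{FK,Vu,LP} gives
\eqref{eq:intro} only for $d$ of order $\log^4 n$ or more.

The contribution of this paper is a direct count that reaches
$d\asymp\log n$ and takes three paragraphs (Lemma~\ref{lem:count}). Fix the
number of visits that a closed walk of length $m$ makes to each node. We
define a random process which, at each step, either jumps to a node chosen in
proportion to these numbers or reuses an edge it has already crossed. It
follows every walk that matters with probability at least $(2\sqrt m)^{-m}$,
so there are at most $(2\sqrt m)^m$ such walks. The estimate \eqref{eq:intro}
follows at once. We also shorten the deterministic part of the analysis by
working with projections throughout. The resulting proof of the main theorem
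relies on no outside result beyond undergraduate linear algebra and
probability. The theorem itself and the bound \eqref{eq:intro} are known. What
we believe to be new is the counting argument, whose antecedents are described
in Section~\ref{sec:sbm}.

Section~\ref{sec:prelim} fixes the model and the algorithm.
Sections~\ref{sec:sbm} and~\ref{sec:dcbm} state the results for ordinary and
degree corrected models. Section~\ref{sec:proof} derives the main theorem
from three ingredients, and Section~\ref{sec:disc} contains some closing
remarks. The ingredients are proved in the Appendix.

\medskip
\textit{Notation.}
We write $[n]=\{1,\dots,n\}$. The Euclidean and spectral norms are both
denoted by $\|\cdot\|$, the Frobenius norm by $\|\cdot\|_F$, and the number
of nonzero entries by $\|\cdot\|_0$. Row $i$ of $M$ is $M_{i*}$, and the rows
indexed by a set $G$ form $M_{G*}$. The indicator vector of $G$ is $\one_G$.
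Let $\M_{n,K}$ be the set of $n\times K$ zero--one matrices with a single $1$
in every row. For $\Theta\in\M_{n,K}$, let $g_i$ be the position of the $1$
in row $i$, let $G_k=\{i:g_i=k\}$ and let $n_k=|G_k|$. The smallest and the
second largest of the $n_k$ are $n_{\min}$ and $n'_{\max}$. To avoid trivial
cases, we take $n\ge K\ge2$ and assume that the true communities are nonempty.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model setup}

An SBM is specified by $\Theta\in\M_{n,K}$ and a symmetric matrix
$B\in[0,1]^{K\times K}$. Put $P=(p_{ij})=\Theta B\Theta^T$. We observe a
symmetric matrix $A=(a_{ij})$ with zero diagonal, whose entries above the
diagonal are independent with $a_{ij}\sim\mathrm{Bernoulli}(p_{ij})$. Thus
$\E A$ and $P$ differ only on the diagonal. As in \citet{LR}, $K$ is known,
and the errors of an estimate $\hat\Theta\in\M_{n,K}$ are
\[
L(\hat\Theta,\Theta)=\min_J\frac{\|\hat\Theta J-\Theta\|_0}{n},\qquad
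\tilde L(\hat\Theta,\Theta)=\min_J\max_{k}
\frac{\|(\hat\Theta J-\Theta)_{G_k*}\|_0}{n_k},
\]
where $J$ ranges over the $K\times K$ permutation matrices. Each
misclassified node adds $2$ to these $\ell_0$ norms.

\subsection{Spectral clustering}

The procedure under study is the following. Ties may be broken arbitrarily,
and estimated clusters are allowed to be empty.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsf{Algorithm 1: Spectral clustering.}
\textbf{Input:} $A$, $K$ and $\eps\ge0$.
\begin{enumerate}
\item Let the columns of $\hat U\in\R^{n\times K}$ be orthonormal
eigenvectors of $A$ for the $K$ eigenvalues of largest absolute value.
\item Find $\hat\Theta\in\M_{n,K}$ and $\hat X\in\R^{K\times K}$ with
\begin{equation}\label{eq:kmeans}
\|\hat\Theta\hat X-\hat U\|_F^2\le(1+\eps)
\min_{\Theta'\in\M_{n,K},\,X\in\R^{K\times K}}\|\Theta'X-\hat U\|_F^2 .
\end{equation}
\item Return $\hat\Theta$.
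\end{enumerate}}}
\end{center}

\subsection{Sparsity scaling}

A basic example shows why the exact order in \eqref{eq:intro} is needed.

\begin{example}\label{ex:planted}
Take $K$ communities of equal size, with edge probability $\alpha_n$ inside
communities and $(1-\lambda)\alpha_n$ between them, where $0<\lambda<1$. With
$d=n\alpha_n$, the smallest nonzero eigenvalue of $P$ is $\lambda d/K$.
\end{example}

When $d\asymp\log n$, the matrix Bernstein inequality bounds the noise
$\|A-P\|$ only by a multiple of $\sqrt{d\log n}\asymp d$. This is as large as
the signal, whereas the bound $\sqrt d$ is of smaller order.

\section{Stochastic block models}\label{sec:sbm}

Fix $c_0>0$ and $r>0$, and define
\begin{equation}\label{eq:const}
C=12\sqrt{1+(r+4)/c_0},\qquad c=\frac1{16C^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $A$ come from an SBM $(\Theta,B)$. Suppose that $P$ has rank $K$, that
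its nonzero eigenvalues are at least $\gamma_n>0$ in absolute value, and that
$\max_{k,\ell}B_{k\ell}\le\alpha_n$, where $\alpha_n\ge c_0\log n/n$. Let
$\hat\Theta$ be returned by Algorithm~1. If
\begin{equation}\label{eq:cond}
(2+\eps)\frac{Kn\alpha_n}{\gamma_n^2}<c,
\end{equation}
then the following holds with probability at least $1-n^{-r}$. There are sets
$S_k\subset G_k$ and a permutation matrix $J$ such that $\hat\Theta J$ and
$\Theta$ have the same rows outside $\bigcup_kS_k$, and
\begin{equation}\label{eq:main}
\sum_{k=1}^K\frac{|S_k|}{n_k}\le c^{-1}(2+\eps)\frac{Kn\alpha_n}{\gamma_n^2}.
\end{equation}
\end{theorem}

For $c_0=r=1$ this is Theorem~3.1 of \citet{LR}, with the absolute constant
$c=24^{-3}$. General $c_0$ and $r$ give the extension noted after their
theorem. Their Corollary~3.2 is also recovered, including its dependence on
the second largest community.

\begin{corollary}\label{cor:main}
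Let $B=\alpha_nB_0$ with $\alpha_n\ge c_0\log n/n$, where the largest entry
of $B_0$ is $1$ and its eigenvalues are at least $\lambda>0$ in absolute
value. If $(2+\eps)Kn<c\,n_{\min}^2\lambda^2\alpha_n$, then with probability
at least $1-n^{-r}$ the output of Algorithm~1 satisfies
\[
\tilde L(\hat\Theta,\Theta)\le
\frac{2(2+\eps)Kn}{c\,n_{\min}^2\lambda^2\alpha_n},\qquad
L(\hat\Theta,\Theta)\le
\frac{4(2+\eps)Kn'_{\max}}{c\,n_{\min}^2\lambda^2\alpha_n}.
\]
\end{corollary}

In Example~\ref{ex:planted} with $K$, $\lambda$ and $\eps$ fixed, both errors
are $O_P(1/d)$ as soon as $d\ge c_0\log n$.

\subsubsection*{Comparisons with existing proofs}

The closest earlier proof of the spectral bound is that of \citet{BvH}. We
share its starting point: expand a high trace moment, and charge one variance
factor to each edge of a spanning tree of the walk. Bandeira and van Handel
then sort the walks by shape, compare the sum with a moment of a Gaussian
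matrix, and bound that moment by Slepian's lemma and Gaussian concentration.
To reach a tail bound for Bernoulli entries, one adds a symmetrization and a
concentration inequality for the norm. Lemma~\ref{lem:count} takes the place
of all these steps. It needs no second matrix and no norm estimate for one,
and it allows edges of odd multiplicity. In exchange, we give up the sharp
leading constants that the comparison method can provide.

The lemma draws on familiar ideas. Distinguishing new edges from old ones goes
back to \citet{FK}. Bounding the size of a set by giving each element a large
probability, after fixing empirical frequencies, is the method of types
\citep[Chapter~11]{CT}. \citet{HKM} combine a new/old encoding with degree
weights in a trace computation for the hypergraph Moore bound. Our weights are
the visit counts of the walk itself, and they are used so that the cost of the
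first crossing of an edge cancels against that of the second.

On the deterministic side, Lemma~\ref{lem:subspace} is a standard low rank
perturbation bound in the spirit of \citet{McSherry}. Lemma~\ref{lem:kmeans}
uses the projection form of $k$-means \citep{Zha} and follows the approach of
\citet{Meila12,Meila19}, who compares partitions through their projections.
Together they remove the need for the Davis--Kahan theorem, for an aligning
rotation, and for a description of the eigenvectors of $P$.

\section{Degree corrected stochastic block models}\label{sec:dcbm}

The model of \citet{KN} has additional node weights $\psi_i>0$, and its edge
probabilities are $p_{ij}=\psi_i\psi_jB_{g_ig_j}\in[0,1]$. Define
\[
\tilde\psi_i=\psi_i\Big(\sum_{j\in G_{g_i}}\psi_j^2\Big)^{-1/2},\qquad
N=\Big(\sum_{i=1}^n\tilde\psi_i^{-2}\Big)^{1/2}.
\]
In the notation of \citet{LR}, $N^2=\sum_kn_k^2\nu_k$. Their spherical
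$k$-median algorithm rescales each nonzero row of $\hat U$ to a unit vector
$y_i$. It then chooses labels $\hat g_i\in[K]$ and centers
$\hat x_1,\dots,\hat x_K$ that minimize $\sum_i\|y_i-\hat x_{\hat g_i}\|$, the
sum being over these rows, up to a factor $1+\eps$. Nodes with a zero row
receive the label $1$.

\begin{theorem}\label{thm:dcbm}
Suppose that $P=(p_{ij})$ has rank $K$, that its nonzero eigenvalues are at
least $\gamma_n>0$ in absolute value, and that $\max_{i,j}p_{ij}\le\alpha_n$,
where $\alpha_n\ge c_0\log n/n$. Put
$b_n=8C(2+\eps)N\sqrt{Kn\alpha_n}/\gamma_n$. If $b_n<n_{\min}$, then with
probability at least $1-n^{-r}$ spherical $k$-median clustering satisfies
$L(\hat\Theta,\Theta)\le2b_n/n$.
\end{theorem}

This contains Theorem~4.2 of \citet{LR}, with their constant taken to be
$1/(16C)$. The clustering step here is essentially theirs, and the saving lies
in the spectral bound. The proof is in Appendix~\ref{app:dcbm}.

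\section{Proof of the main results}\label{sec:proof}

We keep the three-part plan of \citet{LR}: a perturbation bound, a spectral
bound and a clustering bound. For $n\times K$ matrices $U$ and $\hat U$ with
orthonormal columns, define $\delta=\delta(U,\hat U)\ge0$ by
\begin{equation}\label{eq:delta}
\delta^2=K-\|\hat U^TU\|_F^2
=\|(I-\hat U\hat U^T)U\|_F^2=\|(I-UU^T)\hat U\|_F^2 .
\end{equation}
The three expressions agree by Pythagoras' theorem.

\subsection{Principal subspace perturbation}

\begin{lemma}[Subspace bound]\label{lem:subspace}
Let $A$ and $P$ be symmetric $n\times n$ matrices. Suppose that $P$ has rank
$K$ and that its nonzero eigenvalues are at least $\gamma>0$ in absolute
value. Let $U$ be any orthonormal basis of the range of $P$, and let $\hat U$
be as in Algorithm~1. Then $\delta\le2\sqrt K\,\|A-P\|/\gamma$.
\end{lemma}

The proof is in Appendix~\ref{app:subspace}. Since $U$ need not consist of
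eigenvectors, we will be free to use the normalized community indicators.

\subsection{Spectral bound for random graphs}

\begin{theorem}[Spectral bound]\label{thm:norm}
Let $P\in[0,1]^{n\times n}$ be symmetric with $n\max_{i,j}p_{ij}\le d$. Let
$A$ be the adjacency matrix of a simple graph that contains each edge
$\{i,j\}$ independently with probability $p_{ij}$. For every even $m\ge2$,
\begin{equation}\label{eq:moment}
\E\tr\big[(A-\E A)^m\big]\le n\,e^{d}\,(4\sqrt m)^m .
\end{equation}
If $d\ge c_0\log n$, then $\|A-P\|\le C\sqrt d$ with probability at least
$1-n^{-r}$, where $C$ is given by \eqref{eq:const}.
\end{theorem}

The proof is in Appendix~\ref{app:norm}. The left side of \eqref{eq:moment}
is a weighted count of closed walks, and each factor on the right accounts for
one choice. The factor $n$ pays for the starting node, $e^d$ for the set of
other nodes visited, and $(4\sqrt m)^m$ for the walk on that set. The tail
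bound comes from taking $m$ of order $d$, which makes the factor $ne^d$
harmless.

\subsection{Error bound for approximate $k$-means}

\begin{lemma}[Clustering bound]\label{lem:kmeans}
Let $U$ have columns $\one_{G_k}/\sqrt{n_k}$, $k\in[K]$. Let $\hat U$ be any
$n\times K$ matrix with orthonormal columns, and let $(\hat\Theta,\hat X)$
satisfy \eqref{eq:kmeans}. If $\beta:=4(2+\eps)\delta^2<1$, then there are
sets $S_k\subset G_k$ and a permutation matrix $J$ such that $\hat\Theta J$
and $\Theta$ have the same rows outside $\bigcup_kS_k$, and
\[
\sum_{k=1}^K\frac{|S_k|}{n_k}\le\beta,\qquad
\sum_{k=1}^K|S_k|\le2n'_{\max}\beta .
\]
\end{lemma}

The proof is in Appendix~\ref{app:kmeans}. The set $S_k$ will consist of the
members of $G_k$ whose community lacks a strict majority in their estimated
cluster. The second inequality is needed only for Corollary~\ref{cor:main}.

\subsection{Proof of the results for SBMs}

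\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be as in Lemma~\ref{lem:kmeans}. The range of $P=\Theta B\Theta^T$
lies in that of $\Theta$ and has dimension $K$, so $U$ is an orthonormal basis
of it. Theorem~\ref{thm:norm} with $d=n\alpha_n$ gives
$\|A-P\|\le C\sqrt{n\alpha_n}$ with probability at least $1-n^{-r}$. On this
event, Lemma~\ref{lem:subspace} and \eqref{eq:cond} give
\begin{equation}\label{eq:beta}
\beta=4(2+\eps)\delta^2\le16C^2(2+\eps)\frac{Kn\alpha_n}{\gamma_n^2}
=c^{-1}(2+\eps)\frac{Kn\alpha_n}{\gamma_n^2}<1 .
\end{equation}
Now apply Lemma~\ref{lem:kmeans}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
With $\Delta=\diag(\sqrt{n_1},\dots,\sqrt{n_K})$ we have
$P=U(\Delta B\Delta)U^T$ and
$\|(\Delta B\Delta)^{-1}\|\le(n_{\min}\lambda\alpha_n)^{-1}$. Hence
\eqref{eq:beta} holds with $\gamma_n=n_{\min}\lambda\alpha_n$.
Lemma~\ref{lem:kmeans} then gives $\tilde L\le2\beta$ and
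$L\le4n'_{\max}\beta/n$.
\end{proof}

\section{Concluding remarks}\label{sec:disc}

The same count proves Theorem~\ref{thm:norm} under the weaker assumption
$\max_i\sum_{j\ne i}p_{ij}\le d$, if one sums along a tree as in \citet{BvH}.
We use the terminology of Appendix~\ref{app:norm}. Each admissible walk that
visits $v$ nodes arises in exactly $(v-1)!$ ways as the image, under an
injection $\phi:[v]\to[n]$, of an admissible walk that starts at $1$ and has
node set $[v]$. By Lemma~\ref{lem:count}, there are at most $(4\sqrt m)^m$
walks of the latter kind. Fix one, together with a spanning tree of its edges.
The image under $\phi$ contributes at most the product of $p_{\phi(i)\phi(j)}$
over the tree edges. Summing out one leaf at a time bounds the sum of these
products over $\phi$ by $nd^{v-1}$. Since $\sum_vd^{v-1}/(v-1)!=e^d$, we obtain
\eqref{eq:moment} again. Consequently $n\alpha_n$ may be replaced, in
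Theorems~\ref{thm:main} and~\ref{thm:dcbm}, by the larger of $c_0\log n$ and
the maximum expected degree.

We have not optimized the constants. It would be interesting to know whether a
more careful choice of the random process gives the sharp leading term
$2\sqrt d$ for $d\gg\log n$, obtained by \citet{BBK}, with a similarly short
proof.

\appendix
\section{Appendix: Technical proofs}

\subsection{Proof of Lemma~\ref{lem:subspace}}\label{app:subspace}

If $K=n$, then $\delta=0$. Otherwise put $R=I-\hat U\hat U^T$, so that $\|RA\|$
is the $(K+1)$st largest absolute eigenvalue of $A$. The span of $K+1$ leading
eigenvectors of $A$ contains a unit vector $x\in\ker P$, because $\ker P$ has
codimension $K$. Therefore
\[
\|RA\|\le\|Ax\|=\|(A-P)x\|\le\|A-P\|,
\]
and so $\|RP\|\le2\|A-P\|$. Each column of $U$ is a unit vector in the range
of $P$, hence equals $Pz$ for some $z$ with $\|z\|\le1/\gamma$. Thus each of
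the $K$ columns of $RU$ has norm at most $2\|A-P\|/\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:norm}}\label{app:norm}

A \emph{closed walk} of length $m$ is a sequence $w=(w_0,\dots,w_m)$ of nodes
with $w_m=w_0$ and $w_{s-1}\ne w_s$ for all $s\in[m]$. Step $s$ \emph{crosses}
the undirected edge $\{w_{s-1},w_s\}$. Call $w$ \emph{admissible} if no edge is
crossed exactly once.

\begin{lemma}[Counting walks]\label{lem:count}
Let $T$ be a finite set and let $u\in T$. At most $(4\sqrt m)^m$ admissible
closed walks of length $m$ start at $u$ and have node set exactly $T$.
\end{lemma}

\begin{proof}
The visit counts $t_i=|\{s\in[m]:w_s=i\}|$, $i\in T$, are positive integers
with sum $m$, so there are at most $2^m$ possibilities for $t=(t_i)$. Fix $t$.
It suffices to show that at most $(2\sqrt m)^m$ of the walks have these
counts. Such a walk enters and leaves node $i$ exactly $t_i$ times each, and
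crosses each of its edges at least twice. Hence \emph{it uses at most $t_i$
distinct edges at $i$}.

Consider the following random process on $T$, started at $u$. At every step,
toss a fair coin. On heads, jump to a random node, choosing $j$ with
probability $t_j/m$. On tails, choose uniformly among the distinct edges at
the current node that the process has already crossed, and move along the
chosen edge; stay put if there is none. Let $w$ be one of our walks. Given that
the process has followed $w$ so far, it takes the next step $i\to j$ of $w$
with probability at least
\begin{equation}\label{eq:step}
\frac{t_j}{2m}+\frac{\chi}{2t_i}
=\frac1{2\sqrt m}\,\sqrt{\frac{t_j}{t_i}}\,
\Big(x_{ij}+\frac{\chi}{x_{ij}}\Big),
\qquad x_{ij}=x_{ji}=\sqrt{\frac{t_it_j}{m}},
\end{equation}
where $\chi=1$ if $w$ has crossed $\{i,j\}$ before, and $\chi=0$ otherwise.

Multiply \eqref{eq:step} over the $m$ steps. The factors $\sqrt{t_j/t_i}$
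telescope to $1$ because $w$ is closed. Group the factors in parentheses by
edge. An edge crossed $a\ge2$ times, with $x=x_{ij}$, contributes
\[
x\,(x+1/x)^{a-1}=(1+x^2)(x+1/x)^{a-2}\ge1 .
\]
So the process follows $w$ for $m$ steps with probability at least
$(2\sqrt m)^{-m}$. These events are disjoint for different $w$, and hence there
are at most $(2\sqrt m)^m$ walks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Put $W=A-\E A$ and $p=\max_{i,j}p_{ij}\le1$. Since $W$ has zero diagonal,
\[
\E\tr W^m=\sum_{w}\E\prod_{s=1}^mW_{w_{s-1}w_s},
\]
where the sum is over the closed walks of length $m$ in $[n]$. The entries
above the diagonal are independent and centered, so only admissible walks
contribute. As $|W_{ij}|\le1$, we have $|\E W_{ij}^a|\le\E W_{ij}^2\le p$ for
all $a\ge2$. A walk that starts at $u$ and visits a set $V$ of other nodes uses
at least $|V|$ distinct edges, so it contributes at most $p^{|V|}$. By
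Lemma~\ref{lem:count},
\[
\E\tr W^m\le(4\sqrt m)^m\sum_{u=1}^n\ \sum_{V\subseteq[n]\setminus\{u\}}p^{|V|}
=(4\sqrt m)^m\,n(1+p)^{n-1}\le(4\sqrt m)^m\,ne^d .
\]
This is \eqref{eq:moment}.

Now let $m$ be the least even integer with $m\ge d+(r+1)\log n$. Since
$\|W\|^m\le\tr W^m$, Markov's inequality gives
\[
\pr\big(\|W\|>4e\sqrt m\big)\le ne^{d-m}\le n^{-r}.
\]
The matrix $P-\E A$ is diagonal with entries in $[0,1]$. Outside the event
above, therefore, $\|A-P\|\le4e\sqrt m+1\le12\sqrt m$. Finally,
$2\le3\log n$ and $\log n\le d/c_0$ give
$m\le d+(r+4)\log n\le(1+(r+4)/c_0)\,d$, that is, $12\sqrt m\le C\sqrt d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:kmeans}}\label{app:kmeans}

Let $H$ be the orthogonal projection onto the range of $\hat\Theta$. It
replaces each coordinate of a vector by the average over the estimated cluster
of that node. The matrix $UU^T\hat U$ has the form $\Theta X$, so the minimum
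in \eqref{eq:kmeans} is at most $\delta^2$ by \eqref{eq:delta}. Hence
$\|(I-H)\hat U\|_F\le\|\hat U-\hat\Theta\hat X\|_F\le\sqrt{1+\eps}\,\delta$.
Writing $U=\hat U(\hat U^TU)+(I-\hat U\hat U^T)U$ and using
$\|\hat U^TU\|\le1$, we get
\begin{equation}\label{eq:eta}
\|(I-H)U\|_F^2\le\big(\sqrt{1+\eps}+1\big)^2\delta^2
\le2(2+\eps)\delta^2=\beta/2 .
\end{equation}

For $i\in G_k$, let $f_i=(H\one_{G_k})_i$ be the fraction of the estimated
cluster of $i$ that lies in $G_k$. Set $S_k=\{i\in G_k:f_i\le1/2\}$. Since
$I-H$ is an orthogonal projection,
\[
\|(I-H)U\|_F^2=\sum_{k=1}^K\frac{\one_{G_k}^T(I-H)\one_{G_k}}{n_k}
=\sum_{k=1}^K\frac1{n_k}\sum_{i\in G_k}(1-f_i)
\ge\frac12\sum_{k=1}^K\frac{|S_k|}{n_k}.
\]
Thus $\sum_k|S_k|/n_k\le\beta<1$, and in particular $S_k\ne G_k$ for all $k$.
So each of the $K$ communities holds a strict majority in some estimated
cluster. There are $K$ clusters, and no two communities can hold a strict
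majority in the same one. Strict majority therefore defines a bijection between
communities and clusters, and every node of $G_k\setminus S_k$ lies in the
cluster matched with $G_k$. Let $J$ be the corresponding permutation matrix.

For the second inequality, a node $i\in S_k$ lies in the cluster matched with
some $G_\ell$, $\ell\ne k$. Entries $k$ and $\ell$ in row $i$ of $(I-H)U$ then
have absolute values at least $1/(2\sqrt{n_k})$ and $1/(2\sqrt{n_\ell})$. As
$\min(n_k,n_\ell)\le n'_{\max}$, this row has squared norm at least
$1/(4n'_{\max})$. Summing over these rows and using \eqref{eq:eta} gives
$\sum_k|S_k|\le2n'_{\max}\beta$. \qed

\subsection{Proof of Theorem~\ref{thm:dcbm}}\label{app:dcbm}

The columns of $U=\diag(\tilde\psi)\Theta$ form an orthonormal basis of the
range of $P$. By Lemma~\ref{lem:subspace} and Theorem~\ref{thm:norm},
$\delta\le2C\sqrt{Kn\alpha_n}/\gamma_n$ with probability at least $1-n^{-r}$.
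We work on this event. Take a singular value decomposition
$U^T\hat U=Q_1\diag(\sigma_k)Q_2^T$ and put $Q=Q_1Q_2^T$. Since
$0\le\sigma_k\le1$,
\[
\|\hat U-UQ\|_F^2=2\sum_k(1-\sigma_k)\le2\sum_k(1-\sigma_k^2)=2\delta^2 .
\]

Let $q_1,\dots,q_K$ be the rows of $Q$, so that
$(UQ)_{i*}=\tilde\psi_iq_{g_i}$. Let $I_0$ index the zero rows of $\hat U$,
and set $y_i=0$ for $i\in I_0$. With $z_i=\hat U_{i*}/\tilde\psi_i$, we have
$\|y_i-z_i\|\le\|q_{g_i}-z_i\|$ for all $i$, because $y_i$ is either the unit
vector nearest to $z_i$ or equal to $z_i$. The triangle and Cauchy--Schwarz
inequalities give
\[
D:=\sum_{i=1}^n\|y_i-q_{g_i}\|
\le2\sum_{i=1}^n\frac{\|(\hat U-UQ)_{i*}\|}{\tilde\psi_i}\le2\sqrt2\,N\delta .
\]
The true labels with centers $q_k$ have $k$-median cost $D-|I_0|$. Therefore
$\sum_{i\notin I_0}\|\hat x_{\hat g_i}-q_{g_i}\|\le(2+\eps)(D-|I_0|)$. Call $i$
\emph{bad} if $i\in I_0$ or $\|\hat x_{\hat g_i}-q_{g_i}\|\ge1/\sqrt2$. The
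number of bad nodes is at most
\[
|I_0|+\sqrt2(2+\eps)(D-|I_0|)\le\sqrt2(2+\eps)D\le4(2+\eps)N\delta
\le b_n<n_{\min}.
\]
So every community contains a node that is not bad. The open balls of radius
$1/\sqrt2$ around the orthonormal vectors $q_k$ are disjoint, and each contains
one of the $K$ centers, hence exactly one. Under this matching of centers with
communities, only bad nodes can be misclassified. Thus
$L(\hat\Theta,\Theta)\le2b_n/n$. \qed

\end{document}
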